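\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\innerp}[1]{\langle #1\rangle}

\begin{document}

\title[The Regularity of Refinable Vectors]{The Regularity of Refinable Vectors with One or Several Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Xu proved that a compactly supported scalar refinable function with finite mask is never $C^\infty$, whatever its dilation matrix and translations. We extend this to matrix masks, and we replace compact support by membership in $L^p$ with $1\le p\le2$. No larger exponent works in all dimensions. We also treat equations with several dilations. For this we prove that the dilates and translates of a nonzero function with all derivatives in $L^2$ are linearly independent, which confirms a conjecture of Bourouihiya. Finally, we bound the regularity of a refinable function by the number of terms in its mask. The bound is sharp on the line.
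\end{abstract}

\maketitle

\section{Introduction}

Let $\D\subset\R^n$ be finite and let $A$ be a real $n\times n$ matrix that is \emph{expanding}, meaning that its spectrum lies outside the closed unit disc. We study nonzero solutions $f:\R^n\to\C^r$ of the \emph{refinement equation}
\begin{equation}\label{1.1}
 f(x)=\sum_{d\in\D}c_d\,f(Ax-d),
\end{equation}
whose \emph{mask} consists of nonzero complex $r\times r$ matrices $c_d$. Such an $f$ is a \emph{refinable vector}, or a \emph{refinable function} if $r=1$. We put no arithmetic condition on $A$ or $\D$, and we do not normalize the mask.

Daubechies and Lagarias \cite{DL} showed that a compactly supported refinable function on $\R$ with integer dilation and translations has only finitely many derivatives. Their eigenvalue method carries over to lattices in $\R^n$; see \cite{CHM}. Dubickas and Xu \cite{DX} allowed a real dilation on the line, and Wang and Xu \cite{WX} settled the scalar, compactly supported case for every $n$, $A$ and $\D$. Later Lawton \cite{La}, working with compactly supported scalar solutions on the line, expressed the decay of the geometric mean of $|\hat f|$ through the Mahler measure of the mask.

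The proof in \cite{WX} isolates one term of the iterated equation at an extreme point of the support. It therefore needs a compact support, and it needs products of mask coefficients to be bounded below, which fails for singular matrices. Our first theorem removes both restrictions.

\begin{theorem}\label{thm1}
Let $1\le p\le 2$. No nonzero solution $f\in L^p(\R^n,\C^r)$ of \eqref{1.1} is in $C^\infty(\R^n)$.

On the other hand, for every $n$ there is a refinable function in $C^\infty(\R^n)$ that is $O((1+|x|)^{-(n-1)/2})$. For $n\ge2$ it lies in $L^p$ for all $p>2n/(n-1)$, so $2$ is the largest exponent valid in all dimensions.
\end{theorem}

Nothing is assumed here about the growth of the derivatives of $f$.

We next let the dilation vary from term to term:
\begin{equation}\label{1.2}
 f(x)=\sum_{j=1}^{N}c_j\,f(A_jx-d_j).
\end{equation}
This leads to the question of when the dilates and translates of a function are linearly independent. Bourouihiya \cite[Conjecture 1.1]{Bo} conjectured that the functions $f(\lambda x-d)$, $\lambda>0$, $d\in\R$, are independent for every nonzero Schwartz function $f$ on $\R$. He proved this for three functions, and in several other cases, for example when $|\hat f(\pm\xi)|$ are eventually decreasing. The corresponding statement for time-frequency shifts was recently shown to be false \cite{FPVV}.

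Call an abelian subgroup $G\subset GL_n(\R)$ a \emph{dilation group} if for each $A\in G\setminus\{I\}$ either $A$ or $A^{-1}$ is expanding. Examples are $\{\lambda I:\lambda>0\}$, the powers of an expanding matrix, and $\{e^{tP}:t\in\R\}$ when $e^P$ is expanding. Let $H^s$ be the $L^2$-Sobolev space and $H^\infty=\bigcap_sH^s$. This space contains the Schwartz class.

\begin{theorem}\label{thm2}
Let $G$ be a dilation group and let $f\in H^\infty(\R^n)$ be a nonzero scalar function. Then the functions $f(Ax-d)$, $A\in G$, $d\in\R^n$, are linearly independent. In particular, Bourouihiya's conjecture is true.
\end{theorem}

Some condition on $G$ is needed, as radial functions and rotations show.

\begin{theorem}\label{thm3}
Let $f:\R^n\to\C^r$ be a nonzero solution of \eqref{1.2}, where the $c_j$ are $r\times r$ matrices and $A_j\in GL_n(\R)$.
\begin{enumerate}
\item[(a)] If the $A_j$ are expanding and lie in one dilation group, then $f\notin H^\infty$.
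\item[(b)] Suppose that $A_j^Tw=\lambda_jw$ for some $w\in\C^n\setminus\{0\}$, that all $|\lambda_j|>1$, and that every number of modulus one in the multiplicative group generated by the $\lambda_j$ is a root of unity. If $f$ is compactly supported, then $f\notin C^\infty$.
\end{enumerate}
\end{theorem}

Part (b) applies to every equation on the line with real dilation factors of modulus greater than one. It also applies to all families of expanding upper triangular matrices, and to all commuting expanding families in odd dimension, since these have a real $w$.

Theorem \ref{thm1} is proved in Section 2, and Theorems \ref{thm2} and \ref{thm3} in Section 3. In Section 4 we bound the regularity of a refinable function by the number of terms in its mask, and we list the cases that remain open.

\section{Proof of the Main Theorem for One Dilation}

We write $\hat f(\xi)=\int f(x)e^{-i\innerp{x,\xi}}dx$, $B=A^T$, and $\rho$ for the spectral radius of $A$. The unit ball is $\mathbb B$. A \emph{trigonometric polynomial} is a finite sum $\sum a_de^{-i\innerp{d,\xi}}$ with arbitrary frequencies $d\in\R^n$. For one with matrix coefficients, $\|\cdot\|_1$ denotes the sum of the operator norms of the coefficients.

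A nonzero scalar trigonometric polynomial vanishes only on a null set. Such polynomials therefore generate a field of fractions $\K$, and the measurable functions modulo null sets form a vector space over $\K$.

Let $m\neq0$ be a scalar trigonometric polynomial, and let $\omega_1,\dots,\omega_q$ be a $\Z$-basis of the group generated by its frequencies. Then $m(\xi)=P(\innerp{\omega_1,\xi},\dots,\innerp{\omega_q,\xi})$ for a trigonometric polynomial $P$ on the torus $\mathbb T^q$. The \emph{Mahler measure} of $m$ is $\M(m)=\exp\int_{\mathbb T^q}\log|P|$, where Haar measure has mass one. Our first two lemmas are versions in $\R^n$ of facts used by Lawton \cite{La} on the line.

\begin{lemma}\label{sub}
There is $\alpha>0$, depending on $m$, with the following property. For each $r_0>0$ there is $C$ such that
\[
 |\{\xi\in S:|m(\xi)|<\ep\}|\le C\ep^\alpha|S|
\]
for all $\ep>0$ and all bounded convex sets $S$ containing a ball of radius $r_0$.
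\end{lemma}

\begin{proof}
We may assume that $\ep$ is small. Let $m$ have $N$ terms, and rotate so that its frequencies have distinct first coordinates. The vector $(\partial_1^jm(\xi))_{0\le j<N}$ is the image of $(a_de^{-i\innerp{d,\xi}})_d$ under a fixed invertible Vandermonde matrix, so its length is bounded below. Each derivative of $m$ is bounded. Hence there is $c>0$ such that, on any segment of length $c$ parallel to the first axis, $|\partial_1^jh|\ge c$ throughout for some $j<N$ and some $h\in\{\operatorname{Re}m,\operatorname{Im}m\}$.

If $j=0$, the set $\{|h|<\ep\}$ misses the segment. If $j\ge1$, it meets the segment in measure at most $C_j(\ep/c)^{1/j}$, by the classical sublevel set estimate (see \cite{CCW}). Fubini's theorem now gives the lemma for unit lattice cubes, with $\alpha=1/N$. The lattice cubes that meet $S$ lie in $S+\sqrt n\,\mathbb B$, which is contained in a translate of $(1+\sqrt n/r_0)S$. The general case follows.
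\end{proof}

Since $\sup_{j\ge0}\|B^{-j}\|<\infty$, the images of a ball under the $B^j$ all contain balls of a fixed radius. So for every bounded measurable set $S$,
\begin{equation}\label{2.1}
 |\{\xi\in S:|m(B^j\xi)|<\ep\}|\le C_S\,\ep^\alpha\qquad(j\ge0,\ \ep>0).
\end{equation}

\begin{lemma}\label{mean}
We have $\M(m)>0$, and if $S$ is bounded and $|S|>0$ then
\[
 \lim_{j\to\infty}\frac1{|S|}\int_S\log|m(B^j\xi)|\,d\xi=\log\M(m).
\]
\end{lemma}

\begin{proof}
Let $I_j(\ep)$ be the average of $\log\max(|m(B^j\xi)|,\ep)$ over $S$. For $\omega\ne0$ we have $|A^j\omega|\to\infty$, so $\int_Se^{i\innerp{\omega,B^j\xi}}d\xi\to0$. Approximating uniformly by trigonometric polynomials on $\mathbb T^q$, we get $I_j(\ep)\to\int_{\mathbb T^q}\log\max(|P|,\ep)$ for each $\ep>0$. By \eqref{2.1}, $0\le I_j(\ep)-I_j(0)\le C\ep^\alpha$ uniformly in $j$. Letting $\ep\to0$ gives both assertions.
\end{proof}

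Smoothness of $f$ alone gives no decay of $\hat f$, because high frequencies may occur far from the origin. The next lemma overcomes this by using a windowed Fourier transform.

\begin{lemma}\label{key}
Let $1\le p\le2$ and $s\ge0$, and let $f\in L^p(\R^n,\C^r)\cap H^s_{\rm loc}$ be nonzero. Suppose that
\begin{equation}\label{2.2}
 m(\xi)\hat f(\xi)=Q(\xi)\hat f(B\xi)\quad\text{a.e.},
\end{equation}
where $m\ne0$ is a scalar and $Q$ an $r\times r$ matrix trigonometric polynomial. Then
\[
 \M(m)\le \|Q\|_1\,|\det A|^{-1/2}\rho^{-s}.
\]
\end{lemma}

\begin{proof}
Put $u=\hat f$ and $\kappa=\|Q\|_1|\det A|^{-1/2}\rho^{-s}$. Then $u\in L^{p'}$ if $p>1$, and $u\in C_0$ if $p=1$. Iterating \eqref{2.2} gives $m_k(\xi)u(\xi)=Q_k(\xi)u(B^k\xi)$, where
\[
 m_k(\xi)=\prod_{j=0}^{k-1}m(B^j\xi),\qquad Q_k(\xi)=Q(\xi)Q(B\xi)\cdots Q(B^{k-1}\xi).
\]
If $w$ is a complex eigenvector of $A$ whose eigenvalue has modulus $\rho$, then $|w^TB^k\eta|=\rho^k|w^T\eta|$. So we can fix $a>0$ and a compact set $S$ of positive measure such that
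\[
 |u(\eta)|\ge a,\qquad |B^k\eta|\ge a\rho^k\qquad(\eta\in S,\ k\ge0).
\]

Take a Gevrey bump function $\chi\in C_c^\infty(\R^n)$ with $\chi(0)=1$ such that $\varphi=(2\pi)^{-n}\hat\chi$ satisfies $|\varphi(t)|\le Ce^{-|t|^{1/2}}$. Note that $\int\varphi=1$. Let $R\ge1$ be a number to be chosen. For $h\in L^1$ put $h_k(\xi)=R^n|\det A|^kh(RB^k\xi)$, and define
\[
 W_k=\varphi_k*(m_ku).
\]
No constant below depends on $k$.

\smallskip\noindent\emph{Upper bound for $W_k$.} Define $g_k\in L^p$ by $\hat g_k(\zeta)=Q_k(B^{-k}\zeta)u(\zeta)$. The substitution $\zeta=B^k\xi$ gives
\[
 W_k(\eta)=(\varphi_0*\hat g_k)(B^k\eta)=\bigl(\chi(\cdot/R)\,g_k\bigr)^\wedge(B^k\eta).
\]
The function $g_k$ is a combination of translates of $f$, with matrix coefficients whose norms add up to at most $\|Q\|_1^k$. The translations have the form $\sum_{l=1}^kA^{-l}d_l$ with $d_l$ frequencies of $Q$, so they lie in a fixed ball. Hence $\|\chi(\cdot/R)g_k\|_{H^s}\le C\|Q\|_1^k$. Since $|\zeta|\ge a\rho^k$ on $B^kS$, it follows that
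\begin{equation}\label{2.3}
 \int_S|W_k(\eta)|^2d\eta\le C\kappa^{2k}.
\end{equation}

\smallskip\noindent\emph{Lower bound for $W_k$.} Fix $\delta\in(0,1)$, and choose $\theta\in(0,1)$ with $\|B^{-l}\|\le C\theta^{2l}$ for all $l\geq0$. By \eqref{2.1} there is $\ep>0$ such that, for all $k$, the set
\[
 F_k=\{\eta\in S:\ |m(B^{k-l}\eta)|\ge\ep\theta^l\ \text{ for }1\le l\le k\}
\]
satisfies $|S\setminus F_k|\le\delta|S|/2$. Let $\eta\in F_k$ and $\xi\in\R^n$, and put $t=RB^k(\eta-\xi)$. Since $m$ is Lipschitz,
\[
 \left|\frac{m(B^{k-l}\xi)}{m(B^{k-l}\eta)}-1\right|\le\frac{C\theta^l|t|}{\ep R}\qquad(1\le l\le k).
\]
Multiplying over $l$ and using $\log(1+y)\le3y^{1/3}$, we obtain
\[
 \left|\frac{m_k(\xi)}{m_k(\eta)}-1\right|\le\exp\bigl(C_1(|t|/R)^{1/3}\bigr)-1,
\]
with $C_1$ independent of $k$ and $R$. Let $\Phi(t)$ be $|\varphi(t)|$ times the right side. By dominated convergence we can fix $R$ so that $\int\Phi\le1/4$. For $\eta\in F_k$ we now have
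\[
 \frac{|W_k(\eta)|}{|m_k(\eta)|}\ge|(\varphi_k*u)(\eta)|-(\Phi_k*|u|)(\eta).
\]
Translation is continuous in $L^{p'}$ (in $C_0$ if $p=1$), and $B^{-k}\to0$. So the right side converges in measure on $S$ to $(1-\int\Phi)|u|\ge3a/4$. Thus for large $k$ there is $E_k\subset F_k$ with $|E_k|\ge(1-\delta)|S|$ on which $|W_k|\ge\frac a2|m_k|$.

\smallskip\noindent\emph{Conclusion.} By \eqref{2.3} and Jensen's inequality,
\[
 \frac1{|E_k|}\int_{E_k}\log|m_k|\le k\log\kappa+C.
\]
Let $\Gamma=\sup|m|$. Since $\log(|m_k|/\Gamma^k)\le0$, Lemma \ref{mean} gives
\[
 \frac1{|E_k|}\int_{E_k}\log\frac{|m_k|}{\Gamma^k}\ge\frac1{(1-\delta)|S|}\int_S\log\frac{|m_k|}{\Gamma^k}=\frac{k}{1-\delta}\Bigl(\log\frac{\M(m)}\Gamma+o(1)\Bigr).
\]
Divide by $k$, let $k\to\infty$, and then let $\delta\to0$. This yields $\M(m)\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $f\in L^p$ be a nonzero solution, and write $\hat f=u=(u_1,\dots,u_r)^T$. Equation \eqref{1.1} becomes
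\begin{equation}\label{2.4}
 u(B\xi)=|\det A|^{-1}c(\xi)u(\xi),\qquad c(\xi)=\sum_{d\in\D}c_de^{-i\innerp{d,\xi}}.
\end{equation}
The matrix $c(\xi)$ may be singular for every $\xi$, but the relation can still be reversed. Let $V$ be the $\K$-span of $u_1,\dots,u_r$. By \eqref{2.4}, the injective map $g\mapsto g\circ B$ sends $V$ into $V$. It is semilinear with respect to an automorphism of $\K$, so it sends a basis of $V$ to an independent set, and hence to a basis. Thus each $u_i$ is a $\K$-combination of the functions $u_j\circ B$. Clearing denominators gives a relation \eqref{2.2}. If $f$ were $C^\infty$, Lemma \ref{key} would apply for every $s$ and give $\M(m)=0$. This contradicts Lemma \ref{mean}.

For the second assertion take $r=1$, $A=2I$ and
\[
 c(\xi)=\gamma\Bigl(\sum_{i=1}^n\cos\xi_i-n+\frac12\Bigr),\qquad\gamma>0.
\]
The Hessian of $c$ is negative definite on $(-\pi/2,\pi/2)^n$. The zero set $\Sigma$ of $c$ in this cube is therefore a compact hypersurface of positive curvature, or two points if $n=1$. Let $\sigma$ be its surface measure. By concavity, $c(2^{-j}\xi)\ge\gamma/4$ for $\xi\in\Sigma$ and $j\ge1$. For $k\ge0$ put
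\[
 f_k(x)=\int_\Sigma e^{i2^{-k}\innerp{x,\xi}}\,w_k(\xi)\,d\sigma(\xi),\qquad w_k(\xi)=\prod_{j=1}^kc(2^{-j}\xi)^{-1}.
\]
The function $f_0$ is of the type used by Edgar and Rosenblatt \cite{ER} to obtain linearly dependent translates.

The operator $Tg(x)=\sum_dc_dg(2x-d)$ maps $e^{i\innerp{x,\xi}}$ to $c(\xi)e^{2i\innerp{x,\xi}}$. Hence $Tf_0=0$, and $Tf_k=f_{k-1}$ for $k\ge1$. By stationary phase \cite[Chapter VIII]{St}, there is $L=L(n)$ such that
\[
 \Bigl|\int_\Sigma e^{i\innerp{y,\xi}}w\,d\sigma\Bigr|\le C\|w\|_{C^L}(1+|y|)^{-(n-1)/2}
\]
for all smooth $w$. Therefore $|f_k(x)|\le C(C'/\gamma)^k(1+|x|)^{-(n-1)/2}$, with $C$ and $C'$ independent of $k$ and $\gamma$. For large $\gamma$ the series $f=\sum_kf_k$ converges, has the required decay, and satisfies $Tf=f$. It is smooth because $\hat f$ has compact support, and it is nonzero because $f(0)>0$.
\end{proof}

\section{Proof of the Main Theorems for Several Dilations}

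With several dilations, iteration produces exponentially many products, and we need a lower bound that holds for all of them at once. Let $B_1,\dots,B_J$ be commuting expanding matrices. For $v\in\N^J$, where $\N=\{0,1,\dots\}$, write $B^v=B_1^{v_1}\cdots B_J^{v_J}$ and $|v|=v_1+\dots+v_J$. There are $C_2\ge1$ and $\theta\in(0,1)$ such that
\begin{equation}\label{3.1}
 \|(B^v)^{-1}\|\le C_2\theta^{|v|}\qquad(v\in\N^J).
\end{equation}
A \emph{path} is a sequence $v^0=0,v^1,v^2,\dots$ in $\N^J$ whose increments are standard basis vectors.

The following lemma is a last-passage bound. Splitting the weights into levels and counting sparse chains is a method from the theory of greedy lattice animals \cite{CGGK}. Here the weights are not independent, and separation of scales takes the place of independence.

\begin{lemma}\label{path}
Let $m\ne0$ be a scalar trigonometric polynomial. There is a constant $C_0$ such that for almost every $\xi$ there is $b(\xi)>0$ with
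\[
 \prod_{i=0}^{k-1}|m(B^{v^i}\xi)|\ge b(\xi)\,e^{-C_0k}
\]
for all $k\ge1$ and all paths $(v^i)$.
\end{lemma}

\begin{proof}
Fix an integer $L\geq1$ with $\theta^L\le e^{-1}$, and a ball $U$ of radius one. The constants below do not depend on $U$. Let $t\ge1$ be an integer and $\ep=e^{-t}$. A \emph{$t$-chain} is a sequence $w^1,\dots,w^q$ in $\N^J$, with $q\ge1$, such that $w^{i+1}-w^i\in\N^J$ and $|w^{i+1}-w^i|\ge Lt$ for $i<q$. It is \emph{bad for $\xi$} if $|m(B^{w^i}\xi)|<\ep$ for all $i$.

\smallskip\noindent
{\bf Claim.} \emph{There is $C_3$ such that any $t$-chain with $q$ terms is bad for a set of $\xi\in U$ of measure at most $(C_3e^{-\alpha t})^q|U|$.}
\smallskip

Put $r_0=1/(2C_2)$. Call $(B^w)^{-1}\Delta$ a \emph{$w$-cell} if $\Delta$ is a cube of the grid $\ep\Z^n$. Let $S$ be a bounded convex set such that $B^wS$ contains a ball of radius $r_0$. Since $m$ is Lipschitz, the grid cubes meeting $\{\zeta\in B^wS:|m(\zeta)|<\ep\}$ lie in
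\[
 \{\zeta\in B^wS+\sqrt n\,\mathbb B:\ |m(\zeta)|<C\ep\}.
\]
By Lemma \ref{sub}, this set has measure at most $C_3\ep^\alpha|B^wS|$. So $\{\xi\in S:|m(B^w\xi)|<\ep\}$ is covered by $w$-cells of total measure at most $C_3\ep^\alpha|S|$.

By \eqref{3.1}, this applies to $S=U$ with $w=w^1$. It also applies to any $w^i$-cell $S$ with $w=w^{i+1}$, because $B^{w^{i+1}-w^i}\Delta$ contains a ball of radius $\ep\theta^{-Lt}/(2C_2)\ge r_0$. The claim follows by induction on $q$.

Now define
\[
 Z_t(\xi)=\sum\exp\bigl(q-t^{-3}|w^q|\bigr),
\]
where the sum is over all $t$-chains $w^1,\dots,w^q$, of all lengths, that are bad for $\xi$. We have $\sum_{w\in\N^J}e^{-t^{-3}|w|}\le(2t^3)^J$. Summing over $w^1$ and the increments $w^{i+1}-w^i$ and using the claim, we get
\[
 \int_UZ_t\le|U|\sum_{q\ge1}x_t^q,\qquad x_t=eC_3(2t^3)^Je^{-\alpha t}.
\]
Choose an integer $t_0\geq1$ such that $x_t\le1/2$ for $t\ge t_0$. Then $Z(\xi)=\sum_{t\ge t_0}tZ_t(\xi)$ is integrable on $U$, and so is finite almost everywhere.

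Fix $\xi$ with $Z(\xi)<\infty$, a path, and $k$. Let $n_t$ be the number of $i<k$ with $|m(B^{v^i}\xi)|<e^{-t}$. The indices of this kind in one residue class modulo $Lt$, if there are any, give a bad $t$-chain with $|w^q|\le k$. Its length satisfies
\[
 q\le t^{-3}k+\log Z_t(\xi)\le t^{-3}k+Z_t(\xi).
\]
Hence $n_t\le Lt^{-2}k+LtZ_t(\xi)$, and
\[
 \sum_{i<k}\log\frac1{|m(B^{v^i}\xi)|}\le t_0k+\sum_{t\ge t_0}n_t\le(t_0+2L)k+LZ(\xi).
\]
This proves the lemma with $C_0=t_0+2L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose there is a nontrivial linear relation. Let $A_0,\dots,A_J$ be the distinct matrices that occur in it, with $|\det A_0|$ maximal, and put $u=\hat f$. Take Fourier transforms, group the terms by their matrix, and replace $\xi$ by $A_0^T\xi$. This gives
\begin{equation}\label{3.2}
 m(\xi)u(\xi)=\sum_{j=1}^Jm_j(\xi)u(B_j\xi),\qquad B_j=(A_0A_j^{-1})^T,
\end{equation}
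where $m,m_1,\dots,m_J$ are nonzero trigonometric polynomials. If $J=0$ then $u=0$, so let $J\ge1$. The $B_j$ commute. They are expanding, because $A_0A_j^{-1}\in G\setminus\{I\}$ and $|\det B_j|\ge1$.

Let $s>0$. Since $f\in H^s$ and $|\det B^v|\ge1$,
\[
 \int\sum_{v\in\N^J}2^{-|v|}|B^v\xi|^{2s}|u(B^v\xi)|^2\,d\xi\le C\|f\|_{H^s}^2<\infty.
\]
With \eqref{3.1}, this shows that for almost every $\xi$,
\[
 |u(B^v\xi)|\le C(\xi)\,(\sqrt2\,\theta^s)^{|v|}\qquad\text{for all }v\in\N^J.
\]
Iterate \eqref{3.2} $k$ times. For almost every $\xi$,
\[
 u(\xi)=\sum_{j_1,\dots,j_k}\ \Bigl(\prod_{i=0}^{k-1}\frac{m_{j_{i+1}}(B^{v^i}\xi)}{m(B^{v^i}\xi)}\Bigr)\,u(B^{v^k}\xi),\qquad v^i=e_{j_1}+\dots+e_{j_i}.
\]
Lemma \ref{path} now gives
\[
 |u(\xi)|\le\frac{C(\xi)}{b(\xi)}\Bigl(\sqrt2\,\theta^se^{C_0}\sum_{j=1}^J\|m_j\|_\infty\Bigr)^k.
\]
For large $s$ the right side tends to zero as $k\to\infty$. Hence $u=0$ almost everywhere, a contradiction.
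\end{proof}

\begin{remark}
The value of $s$ in this proof depends only on the relation. So each nontrivial relation has no nonzero solution in some $H^s$ with $s$ finite.

When $G$ consists of the powers of one expanding matrix $A$, it is enough to assume $f\in L^p\cap C^\infty$ with $1\le p\le2$. Indeed, we can then write \eqref{3.2} with $B_j=B^j$, allowing some $m_j$ to vanish. The vector $(u,u\circ B,\dots,u\circ B^{J-1})^T$ satisfies a relation \eqref{2.2}, and Lemma \ref{key} applies.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm3}]
(a) Suppose that $f\in H^\infty$. We show that every component $f_i$ of $f$ satisfies a scalar relation, using a counting argument of the kind introduced by Tamari \cite{Ta}.

The $A_j$ generate a torsion-free abelian group. Let $g$ be an isomorphism from $\Z^q$ onto this group, and let $A_j=g(a_j)$. Put $u_{i,v}(\xi)=\hat f_i(g(v)^T\xi)$. The Fourier transform of \eqref{1.2} shows that $u_{i,v}$ lies in the $\K$-span of the functions $u_{i',v-a_j}$, where $1\le i'\le r$ and $1\le j\le N$. Moreover, $|\det g(v-a_j)|<|\det g(v)|$.

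Let $\Omega=\{1,\dots,L\}^q$. By induction on $|\det g(v)|$, the $\K$-span of all $u_{i,v}$ with $v\in\Omega$ is spanned by those for which $v-a_j\notin\Omega$ for some $j$. Its dimension is therefore $O(L^{q-1})$. So for large $L$ and each fixed $i$, the $L^q$ functions $u_{i,v}$, $v\in\Omega$, are dependent over $\K$. Clear denominators and invert the Fourier transform. This gives a nontrivial linear relation among the functions $f_i(g(v)^{-1}x-d)$, $v\in\Omega$, $d\in\R^n$. By Theorem \ref{thm2}, $f_i=0$ for every $i$, a contradiction.

(b) Suppose that $f\in C_c^\infty$. After multiplying $w$ by a scalar, we may assume that $x\mapsto y=w^Tx$ maps $\R^n$ onto $Y=\R$ or onto $Y=\C$. In the first case the $\lambda_j$ are real. Complete $y$ to linear coordinates $x=(y,z)$, where $z$ is absent if $\dim_\R Y=n$. Then
\[
 A_jx-d_j=\bigl(\lambda_jy-b_j,\ D_jz+\ell_j(y)\bigr),
\]
with $D_j$ invertible and $\ell_j$ affine.

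Wang and Xu point out, in the last remark of \cite{WX}, that the projection $\int f(y,z)\,dz$ might vanish. We therefore use the moments
\[
 F_\beta(y)=\int f(y,z)z^\beta\,dz.
\]
By the Weierstrass approximation theorem they do not all vanish identically. Let $k$ be the least value of $|\beta|$ for which some $F_\beta\not\equiv0$. For $|\beta|=k$, equation \eqref{1.2} gives
\[
 F_\beta(y)=\sum_j\frac{c_j}{|\det D_j|}\int f(\lambda_jy-b_j,z)\,\bigl(D_j^{-1}(z-\ell_j(y))\bigr)^\beta dz.
\]
By the choice of $k$, only the part $(D_j^{-1}z)^\beta$ of top degree in $z$ contributes. So $F=(F_\beta)_{|\beta|=k}$ is a nonzero vector function in $C_c^\infty(Y)$ with
\[
 F(y)=\sum_jc_j'F(\lambda_jy-b_j)
\]
for some constant matrices $c_j'$.

Write the group generated by the $\lambda_j$ as $H\times G$, with $H$ finite and $G$ torsion-free, and let $\lambda_j=h_jg_j$ accordingly. By hypothesis, $1$ is the only element of $G$ of modulus one. Hence $G$ acts on $Y$ as a dilation group, and $|g_j|>1$. The functions $F^h(y)=F(hy)$, $h\in H$, satisfy
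\[
 F^h(y)=\sum_jc_j'\,F^{hh_j}\bigl(g_jy-(hh_j)^{-1}b_j\bigr).
\]
Thus $(F^h)_{h\in H}$ is a nonzero $C_c^\infty$ solution of an equation \eqref{1.2} on $Y$ with expanding dilations in $G$. This contradicts (a).
\end{proof}

\section{Regularity Upper Bounds}

We return to \eqref{1.1} with $r=1$. The bounds in \cite{WX} depend on coefficients at extreme points of $\D$, and they tend to infinity as these coefficients tend to zero. Lemma \ref{key} gives a bound that is uniform over all masks with a given number of terms. Let $c(\xi)$ be as in \eqref{2.4}, and recall that $\rho$ is the spectral radius of $A$.

\begin{theorem}\label{thm4}
Let $1\le p\le2$, and let $f\in L^p(\R^n)$ be a refinable function whose mask has $N$ terms. If $f\in H^s_{\rm loc}$ with $s\ge0$, then
\begin{equation}\label{4.1}
 s\le\frac{\log\bigl(|\det A|^{1/2}/\M(c)\bigr)}{\log\rho}\le\frac{(N-1)\log2-\bigl(\frac1p-\frac12\bigr)\log|\det A|}{\log\rho}.
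\end{equation}
In particular, $f\in C^K$ implies $K\le(N-1)\log2/\log\rho$.

For all $N\ge2$, $p\in[1,2]$ and integers $k\ge n$, there are examples with $\rho=2^{1/k}$ in which $s$ comes arbitrarily close to the right side of \eqref{4.1} minus $(n-1)(N-1)$. Hence the bound is sharp for $n=1$, and in every dimension it is asymptotically sharp as $k\to\infty$.
\end{theorem}

For compactly supported functions on the line with $\sum_dc_d=|A|$, the first inequality can also be deduced from Lawton's formula \cite[Theorem 2]{La}. For two terms on the line, a bound on the H\"older exponent is given in \cite{Bo}.

\begin{proof}
By \eqref{2.4}, Lemma \ref{key} applies with $m=|\det A|^{-1}c$ and $Q=1$. This gives the first inequality.

For the second we use a theorem of Akhtari and Vaaler \cite[Theorem 1.2]{AV}, which refines one of Dobrowolski and Smyth \cite{DS}. It states that the coefficients of a trigonometric polynomial $P$ on $\mathbb T^q$ with $N$ terms can be listed as $a_0,\dots,a_{N-1}$ so that $|a_j|\le\binom{N-1}j\M(P)$. Thus $\sum_d|c_d|\le2^{N-1}\M(c)$. Taking $L^p$ norms in \eqref{1.1} gives $\sum_d|c_d|\ge|\det A|^{1/p}$. Hence $\M(c)\ge2^{1-N}|\det A|^{1/p}$, which is the second inequality.

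For the examples, let $O$ be a real orthogonal matrix with eigenvalues $e^{\pi i(2j-n-1)/k}$, $1\le j\le n$. Put $A=2^{1/k}O$, so that $A^k=\pm2I$. Choose $d\in\R^n$ with a nonzero component in each eigenspace. By the Vandermonde determinant, any $n$ of the vectors $d,Ad,\dots,A^{k-1}d$ are linearly independent. The box spline $\phi$ defined by
\[
 \hat\phi(\xi)=\prod_{l=0}^{k-1}\Bigl(\frac{\sin\innerp{A^ld,\xi}}{\innerp{A^ld,\xi}}\Bigr)^{N-1}
\]
is therefore bounded and compactly supported, and $|\hat\phi(\xi)|\le C|\xi|^{-(k-n+1)(N-1)}$. It satisfies $\hat\phi(B\xi)=\cos^{N-1}\innerp{d,\xi}\,\hat\phi(\xi)$.

Put $\hat f=|\xi|^{-\gamma}\hat\phi$, where $\gamma=0$ if $p=1$, and $0<\gamma<n(1-1/p)$ otherwise. Since $|B\xi|=\rho|\xi|$, the function $f$ is refinable with $N$ terms. If $\gamma>0$, then $f$ is a multiple of $|x|^{\gamma-n}*\phi$, which is bounded and $O(|x|^{\gamma-n})$. So in all cases $f\in L^p$. Since $\gamma<n/2$, we also have $f\in H^s$ for
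\[
 s<(k-n+1)(N-1)+\gamma-\frac n2.
\]
The right side of \eqref{4.1} equals $k(N-1)+n/2-n/p$. Letting $\gamma\to n(1-1/p)$ completes the proof.
\end{proof}

\begin{remark}
Two questions are not settled here. First, in a fixed dimension we do not know whether Theorem \ref{thm1} extends to $2<p\le2n/(n-1)$, or to $2<p<\infty$ when $n=1$. Our proof uses the fact that $\hat f$ is a function.

Second, we do not know whether \eqref{1.2} can have a nonzero solution in $C_c^\infty(\R^n)$ when the $A_j^{-1}$ are arbitrary contractions. Among commuting families, Theorem \ref{thm3} leaves only those for which the eigenvalues at every common eigenvector generate an irrational rotation. The simplest example is a pair of plane similarities with the same ratio whose angles differ by an irrational multiple of $\pi$.
\end{remark}

\end{document}
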